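\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{Sharp energy cascades for NLS on $\T^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic Schr\"odinger equation on the torus, with a nonlinearity of size $\eps$ and the datum $\rho+2\cos x_1+2\cos x_2$. For $\rho=1$, Carles and Faou obtained a cascade along a dyadic family of modes, up to the frequency $(\log 1/\eps)^\theta$, $\theta<1/4$. For every $\rho>0$, we reach the optimal exponent $\theta=1/2$ on an asymptotically dense set of modes. For $\rho$ outside a set of Hausdorff dimension zero, all the modes of $\Z^2$ take part in the cascade, in the same optimal range. The proof combines a positivity property of the resonant system with a branching dynamics on the Gaussian integers.
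\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the cubic Schr\"odinger equation
\begin{equation}\label{eq:nls}
i\partial_t u+\Delta u=\lambda\eps|u|^2u,\quad x\in\T^d,
\end{equation}
where $d\ge2$, $\lambda=\pm1$ and $0<\eps\ll1$, and with the five-mode datum
\begin{equation}\label{eq:ci}
u(0,x)=\rho+2\cos x_1+2\cos x_2,\quad \rho>0.
\end{equation}
Equivalently, $\sqrt\eps\,u$ is a small solution of the equation with $\eps=1$. We ask which Fourier modes are created on the time scale $1/\eps$, and when.

Resonances can carry energy to high frequencies. On $\T^2$, arbitrarily large growth of Sobolev norms was obtained in \cite{CKSTT} and quantified in \cite{GK}. Unbounded orbits were found for the resonant system in \cite{Hani,HPTV}, and recently for the equation itself in \cite{Chen}. In these works the datum is built for the desired transfer. On irrational tori, the spreading of a given trigonometric polynomial is strongly limited on our time scale \cite{SW,Xie}.

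The closest result to ours is due to Carles and Faou \cite{CF}, and concerns $\rho=1$. Let $j$ be one of the \emph{extremal modes} $(\pm2^p,0)$, $(0,\pm2^p)$, $(\pm2^p,\pm2^p)$, with $|j|>1$, and let $0<\gamma<1$. They prove that the amplitude of this mode is at least $\eps^\gamma/4$ at the time $2\eps^{-1+\gamma/(|j|^2-1)}$, provided that $|j|\lesssim(\log1/\eps)^\theta$ with $\theta<1/4$. They also observe numerically that the other modes seem to be excited too. We know of no later improvement of either the range or the set of modes.

We solve \eqref{eq:nls} in the Wiener algebra $W$ of absolutely convergent Fourier series. By uniqueness, $u$ depends only on $(x_1,x_2)$, and we denote its Fourier coefficients by $u_j(t)$, $j\in\Z^2$. The initial modes form the set $J_0=\{|j|\le1\}$, and the other modes are called \emph{new}. Given $0<\gamma<1$, the \emph{ignition time} of $j$ is
\[
T_j=\inf\{t\ge0\mid |u_j(t)|\ge\eps^\gamma\}\in[0,\infty].
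\]
Let $\Sc$ be the smallest subset of $\Z^2$ which contains the four unit vectors, and which contains $k+m$ whenever $k,m\in\Sc$ are orthogonal. It contains the extremal modes. While these lie on four lines, $\Sc$ is asymptotically dense in the plane (see \S\ref{sec:dense}):
\begin{equation}\label{eq:dense}
\dist(z,\Sc)\le C|z|e^{-c\sqrt{\log|z|}},\quad z\in\mathbb R^2,\ |z|\ge1.
\end{equation}
Our first result applies in particular to the datum of \cite{CF}.

\begin{theorem}\label{theo:1}
Let $\rho>0$. For every $T>0$, we have $u\in C([0,T/\eps];W)$ if $\eps$ is small enough. There exist $\eps_0,\tau_0,c,C,\alpha,K>0$, depending only on $\rho$, with the following properties.
\begin{enumerate}
\item For $\eps\le\eps_0$, $0\le t\le\tau_0/\eps$ and every new mode $j$,
\begin{equation}\label{eq:law}
\big|e^{it|j|^2}u_j(t)-c_j(\eps t)^{|j|^2-1}\big|\le(C\eps t)^{|j|^2}+C\eps,
\end{equation}
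where $c^{|j|^2}\le|c_j|\le C^{|j|^2}$ if $j\in\Sc$, and $c_j=0$ if $j\notin\Sc$.
\item For every new mode $j\in\Sc$, there is a set $E_j$, independent of $\eps$, with $\meas(E_j\cap[0,\tau])\le C\tau^2$ for all $\tau\le\tau_0$, such that for $\eps\le\eps_0$ and $\eps t\in[0,\tau_0]\setminus E_j$,
\begin{equation}\label{eq:two}
(c\eps t)^{|j|^2-1}-C\eps\le|u_j(t)|\le(C\eps t)^{|j|^2-1}+C\eps.
\end{equation}
\item For $0<\gamma<1$ and $\eps$ small enough, all the new modes $j\in\Sc$ with $|j|^2\le\alpha\gamma\log(1/\eps)$ satisfy
\begin{equation}\label{eq:ign}
K^{-1}\eps^{-1+\gamma/(|j|^2-1)}\le T_j\le K\eps^{-1+\gamma/(|j|^2-1)}.
\end{equation}
\item This range is optimal: for every $T>0$ there is $\alpha_T$ such that, for $0<\gamma<1$ and $\eps$ small enough, $T_j>T/\eps$ for all $j\in\Z^2$ with $|j|^2\ge\alpha_T\gamma\log(1/\eps)$.
\end{enumerate}
\end{theorem}

Thus $\Sc$ is exactly the set on which the power law of \cite{CF} holds. The delay of the other modes is controlled by a combinatorial function $\delta:\Z^2\to\N$, defined in Section~\ref{sec:iter}. It vanishes on $\Sc$, and for every $A>0$,
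\begin{equation}\label{eq:delta}
\delta(j)\le\frac{|j|^2}{8},\qquad \delta(j)\le\frac{C_A|j|^2}{\log^A(2+|j|)}.
\end{equation}
We set $\nu(j)=|j|^2-1+4\delta(j)$, so that $\nu(j)\sim|j|^2$ as $|j|\to\infty$.

\begin{theorem}\label{theo:2}
There is a set $\Ec\subset(0,\infty)$ of Hausdorff dimension zero such that, for $\rho\notin\Ec$, assertions {\rm(2)} and {\rm(3)} of Theorem~\ref{theo:1} hold for \emph{all} the new modes $j\in\Z^2$, with \eqref{eq:two} and \eqref{eq:ign} replaced by
\begin{gather}
(c\eps t)^{\nu(j)}-C\eps\le|u_j(t)|\le(C\eps t)^{|j|^2-1}+C\eps,\label{eq:two2}\\
K^{-1}\eps^{-1+\gamma/(|j|^2-1)}\le T_j\le K\eps^{-1+\gamma/\nu(j)}.\label{eq:ign2}
\end{gather}
Moreover, if $\rho$ is any transcendental number, then every new mode $j$ is created: there are an integer $n_j$, with $0\le n_j-(|j|^2-1)\le\delta(j)$, and $K_j>0$, such that $T_j\sim K_j\eps^{-1+\gamma/n_j}$ as $\eps\to0$, for each $0<\gamma<1$.
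\end{theorem}

It follows that the cascade advances with a circular front.

\begin{corollary}\label{cor:front}
Let $\rho>0$ and $\gamma,\eta\in(0,1)$. Let $\tau=\tau(\eps)\to0$ be such that $L=\sqrt{\gamma\log\eps/\log\tau}\to\infty$, and set $\mathcal A=\{j\mid T_j\le\tau/\eps\}$. For $\eps$ small enough,
\[
\{j\in\Sc\mid |j|\le(1-\eta)L\}\subset\mathcal A\subset\{j\in\Z^2\mid |j|\le(1+\eta)L\}.
\]
In particular, $\mathcal A/L$ tends to the closed unit disc in the Hausdorff distance. If $\rho\notin\Ec$, then $\Sc$ can be replaced by $\Z^2$.
\end{corollary}

Two limitations should be pointed out. First, we do not know whether $1\in\Ec$. For the exact datum of \cite{CF} we obtain the optimal range, but the creation of \emph{every} mode remains open. Second, the lower bounds in \eqref{eq:two} and \eqref{eq:two2} are proved for most times rather than for all times. For $j\in\Sc$, \eqref{eq:law} gives a lower bound at every time such that $\eps t\le e^{-C'|j|^2}$, with $C'$ large. This is the regime of \cite{CF}, and the origin of the exponent $1/4$.

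\smallbreak
As in \cite{CF}, we reduce the problem to the resonant system, by the method of \cite{CDS}, and expand its solution in time. The proof then has three steps.
\begin{itemize}
\item The Taylor coefficients are sums of terms of both signs. After normalization they are polynomials in $\rho^2$, and the first nonzero constant term is a sum of positive contributions, indexed by binary trees.
\item We show that these trees are balanced and have $|j|^2(1+o(1))$ leaves. The second property uses the fact that $J_0$ is a complete system of residues modulo $2+i$ in $\Z[i]$.
\item Cartan's lemma, applied once in $\rho^2$ and once in time, converts this information into lower bounds. These remain valid when the first Taylor term is no longer known to dominate.
\end{itemize}

\section{The resonant system and geometric optics}\label{sec:og}

The resonant system associated with \eqref{eq:nls}--\eqref{eq:ci} reads
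\begin{equation}\label{eq:a}
i\dot a_j=\lambda\sum_{(k,\ell,m)\in I_j}a_k\overline a_\ell a_m\quad;\quad a_j(0)=u_j(0),
\end{equation}
where $I_j$ is the set of triples such that $j=k-\ell+m$ and $|j|^2=|k|^2-|\ell|^2+|m|^2$. Given the first relation, the second one means that $(k-\ell)\cdot(m-\ell)=0$. This is the rectangle condition of \cite{CKSTT}.

\subsection{Gaussian decay}
Global existence for \eqref{eq:a} is known \cite{HPTV}. We include a short proof, along with the decay that we need.

\begin{lemma}\label{lem:gauss}
The system \eqref{eq:a} has a unique solution $a\in C^1([0,\infty);\ell^1)$. For every $T>0$, there is $\sigma>0$ such that $\sum_je^{\sigma|j|^2}|a_j|$ is bounded on $[0,T]$.
\end{lemma}

\begin{proof}
The vector field is locally Lipschitz on $\ell^1$. Let $T$ be smaller than the lifespan, and $M=\max_{[0,T]}\|a\|_{\ell^1}$. For $L\ge1$, set $\theta_j=\min(e^{\sigma|j|^2},L)-1$. On $I_j$ we have $|j|^2\le|k|^2+|m|^2$, hence $\theta_j\le\theta_k+\theta_m+\theta_k\theta_m$. So $Y=\sum\theta_j|a_j|$ satisfies
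\[
Y(\tau)\le4(e^\sigma-1)+\int_0^\tau M(2MY+Y^2).
\]
If $4(e^\sigma-1)e^{M(2M+1)T}<1$, Gronwall's lemma and continuity give $Y\le1$ on $[0,T]$. Letting $L\to\infty$, we obtain the Gaussian bound.

This decay justifies the usual symmetrization in $(j,k,\ell,m)$, which shows that $H=\sum(1+|j|^2)|a_j|^2$ is constant. Next,
\[
\|\dot a\|_{\ell^1}\le\sum_\ell|a_\ell|\sum_{(k-\ell)\cdot(m-\ell)=0}|a_k||a_m|.
\]
The terms with $k=\ell$ or $m=\ell$ contribute at most $2H\|a\|_{\ell^1}$. Fix $\ell$, and for a line $D$ through $\ell$, let $s(D)=\sum_{k\in D\setminus\{\ell\}}|a_k|$. The sum of $(1+|k|^2)^{-1}$ over the lattice points of a line is bounded by an absolute constant. By the Cauchy--Schwarz inequality, the remaining part of the inner sum is therefore
\[
\sum_Ds(D)s(D^\perp)\le\sum_Ds(D)^2\le CH.
\]
Thus $\|\dot a\|_{\ell^1}\le CH\|a\|_{\ell^1}$, and the solution is global.
\end{proof}

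\subsection{Approximation}
The next statement is the geometric optics approximation of \cite{CDS}, in the scaling of \cite{CF}. Its proof is recalled in Appendix~\ref{app}.

\begin{proposition}\label{prop:approx}
For every $T>0$ there is $C_T$ such that, for $\eps$ small enough, $u\in C([0,T/\eps];W)$ and
\[
\sup_{0\le t\le T/\eps}\ \sum_j\big|e^{it|j|^2}u_j(t)-a_j(\eps t)\big|\le C_T\eps.
\]
\end{proposition}

\section{A positive iteration}\label{sec:iter}

\subsection{Taylor coefficients}
We look for $a$ as a power series in $s=-i\lambda\tau$ with real coefficients. For real $\tau$, complex conjugation then amounts to changing $s$ into $-s$, and \eqref{eq:a} determines the coefficients recursively. They are finitely supported in $j$. Their $\ell^1$ norms are at most the Taylor coefficients of $y=M_0(1-2M_0^2s)^{-1/2}$, which solves $y'=y^3$ with $y(0)=M_0:=\rho+4$. Hence the series converges near the disc $|\tau|\le R:=3/(8M_0^2)$, it represents $a$, and
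\begin{equation}\label{eq:hol}
\|a(\tau)\|_{\ell^1}\le2M_0,\quad\tau\in\C,\ |\tau|\le R.
\end{equation}
Set $w(j)=\big||j|^2-1\big|$ and $p(j)=\max(|j|^2-1,0)$, and write
\begin{equation}\label{eq:series}
a_j(\tau)=\rho^{w(j)}\sum_{n\ge0}B_{j,n}(r)(-i\lambda\tau)^n,\quad r=\rho^2.
\end{equation}
Then $B_{j,0}=\one_{j\in J_0}$, and the recursion becomes
\begin{equation}\label{eq:rec}
nB_{j,n}=\sum_{(k,\ell,m)\in I_j}r^{e}\sum_{n_1+n_2+n_3=n-1}(-1)^{n_2}B_{k,n_1}B_{\ell,n_2}B_{m,n_3},
\end{equation}
where $2e=w(k)+w(\ell)+w(m)-w(j)$. On $I_j$,
\[
|j|^2-1=(|k|^2-1)-(|\ell|^2-1)+(|m|^2-1),
\]
so $e\ge0$ by the triangle inequality. Since $w(j)=2p(j)-(|j|^2-1)=2\cdot\one_{j=0}+(|j|^2-1)$, the same relation gives
\begin{equation}\label{eq:e}
e=p(k)+p(m)-p(j)+\one_{\ell=0}=p(\ell)+\one_{k=0}+\one_{m=0}-\one_{j=0}.
\end{equation}

\begin{lemma}\label{lem:deg}
$B_{j,n}$ is a polynomial with rational coefficients, of degree at most $n-p(j)$. In particular, it is zero if $n<p(j)$.
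\end{lemma}

\begin{proof}
This is clear for $n=0$. By induction and \eqref{eq:e}, a nonzero term of \eqref{eq:rec} has degree at most $e+n-1-p(k)-p(m)\le n-p(j)$.
\end{proof}

\subsection{Trees}
Let $j$ be a new mode. We call $(k,\ell,m)\in I_j$ \emph{admissible} if $\ell\in J_0$ and $k,m\ne0$. By \eqref{eq:e}, these are exactly the triples with $e=0$.

A \emph{tree for $j\ne0$} is a finite binary tree defined as follows. If $|j|=1$, it is a single leaf. If $|j|>1$, it consists of the root $j$, an admissible triple $(k,\ell,m)$, and trees for the two children $k$ and $m$. (Trees of orthogonal pairs also appear in \cite{Chen}, where they serve to design the datum.) Let $\mu(j)$ be the least number of leaves of a tree for $j$, set $\mu(0)=0$, and define
\[
\delta(j)=\mu(j)-|j|^2.
\]
Summing the resonance relations, we see that the number of leaves of a tree is $|j|^2$ plus the number of its triples with $\ell\ne0$. Hence $\delta\ge0$, and a mode $j\ne0$ has $\delta(j)=0$ if and only if $j\in\Sc$. The function $\delta$ is invariant under the symmetries of the square, and for an admissible triple,
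\begin{equation}\label{eq:sub}
\delta(j)\le\delta(k)+\delta(m)+|\ell|^2.
\end{equation}
From now on we identify $\Z^2$ with $\Z[i]$. The triple $(x,0,iy)$ gives
\begin{equation}\label{eq:axes}
\delta(x+iy)\le\delta(x)+\delta(y),\quad x,y\in\Z,
\end{equation}
the case $xy=0$ being trivial.

\begin{lemma}\label{lem:rough}
If $x$ is an integer and $2^p\le x\le2^{p+1}$, then $\delta(x)\le(x-2^p)(2^{p+1}-x)$. Consequently, $\delta(j)\le|j|^2/8$ for all $j$.
\end{lemma}

\begin{proof}
For $x\ge1$, the triples $(x+ix,0,x-ix)$ and $(x+1+ix,1,x+1-ix)$, together with \eqref{eq:axes}, yield
\[
\mu(2x)\le4\mu(x),\qquad\mu(2x+1)\le2\mu(x)+2\mu(x+1).
\]
The piecewise affine interpolant of $x^2$ at the powers of $2$ satisfies both relations with equality, so it dominates $\mu$ by induction. This is the first claim. Finally, $(t-1)(2-t)\le t^2/8$ for all $t$, and we use \eqref{eq:axes} again.
\end{proof}

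Call an admissible triple \emph{optimal} if $\mu(j)=\mu(k)+\mu(m)$. Every new mode has one. For $j\neq0$, we set
\[
P_j=B_{j,\mu(j)-1},\qquad\beta_j=P_j(0).
\]

\begin{lemma}\label{lem:pos}
Let $j\ne0$. Then $\deg P_j\le\delta(j)$, and $B_{j,n}(0)=0$ for $n<\mu(j)-1$. Moreover, $\beta_j=1$ if $|j|=1$, and otherwise
\begin{equation}\label{eq:beta}
\beta_j=\frac1{\mu(j)-1}\sum_{(k,\ell,m)\ \mathrm{optimal}}\beta_k\beta_m>0.
\end{equation}
\end{lemma}

\begin{proof}
The degree is bounded by Lemma~\ref{lem:deg}. We prove the vanishing by induction on $n$, the case $n=0$ being clear. Let $|j|>1$, and take $r=0$ in \eqref{eq:rec}. A nonzero term comes from an admissible triple, with $n_1\ge\mu(k)-1$ and $n_3\ge\mu(m)-1$. Therefore
\[
n\ge\mu(k)+\mu(m)-1+n_2\ge\mu(j)-1.
\]
If $n=\mu(j)-1$, all these inequalities are equalities. The triple is then optimal and $n_2=0$, so the term equals $\beta_k\beta_m$. Positivity follows by induction on $\mu(j)$.
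\end{proof}

\section{A dynamical system on the Gaussian integers}\label{sec:dyn}

\subsection{Minimal trees are balanced}
For a very unbalanced tree, \eqref{eq:beta} would give only a factorially small lower bound, which is not enough to reach $\theta=1/2$. The geometry of the lattice excludes such trees.

\begin{proposition}\label{prop:bal}
For all $j\ne0$, $\beta_j\ge e^{-81|j|^2}$.
\end{proposition}

\begin{proof}
Take a tree for $j$ with $\mu(j)$ leaves; all its triples are optimal. We denote a vertex and its mode by the same letter. By \eqref{eq:beta}, $\log\beta_j\ge-\sum_v\log\mu(v)$, where $v$ runs through the internal vertices. Let $v',v''$ be the children of $v$, with $\mu(v')\ge\mu(v'')$. For $x\ge y>0$, we have $\sqrt y\le2(\sqrt x+\sqrt y-\sqrt{x+y})$. A telescopic summation then gives
\begin{equation}\label{eq:light}
\sum_v\sqrt{\mu(v'')}\le2\mu(j).
\end{equation}

Fix $v$, and follow the path $v_0=v$, $v_{t+1}=v_t'$, until $v_6$ or until a leaf is reached. Let $L$ be the largest of the numbers $\mu(v_t'')$ met in these steps. We claim that
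\begin{equation}\label{eq:L}
\mu(v)\le77L^3.
\end{equation}
If the path has fewer than six steps, then $\mu(v)\le1+5L$. Otherwise, for $0\le t\le5$, let $\ell_t\in J_0$ be the middle entry of the triple at $v_t$, and let $q_t=v_t-v_{t+1}=v_t''-\ell_t$. The modes $v_t$ are distinct, since $\mu$ decreases along the path. So $0<|q_t|\le2\sqrt L$, and the rectangle condition reads
\[
q_t\cdot v_{t+1}=q_t\cdot\ell_t,\qquad q_t\cdot v_t=q_t\cdot v_t''.
\]
If all the $q_t$ were parallel, the six numbers $q_0\cdot v_{t+1}=q_0\cdot\ell_t$ would be distinct, whereas $J_0$ has five elements. Hence $|\det(q_{t-1},q_t)|\ge1$ for some $1\le t\le5$. Since $|q_{t-1}\cdot v_t|\le|q_{t-1}|$ and $|q_t\cdot v_t|\le|q_t|\sqrt L$, Cramer's rule yields
\[
|v_t|\le|q_{t-1}||q_t|(1+\sqrt L)\le8L^{3/2}.
\]
By Lemma~\ref{lem:rough}, $\mu(v)\le\mu(v_t)+5L\le72L^3+5L$, which proves \eqref{eq:L}.

It follows that $\log\mu(v)\le6\sqrt L\le6\sum_t\sqrt{\mu(v_t'')}$. Each vertex occurs as some $v_t$, $t\le5$, for at most six vertices $v$. By \eqref{eq:light}, we conclude that $\sum_v\log\mu(v)\le72\mu(j)\le81|j|^2$.
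\end{proof}

\subsection{Density of $\Sc$}\label{sec:dense}
We use \emph{greedy expansions}: given $y\ge0$ and $y_1,\dots,y_M>0$, successive divisions give
\begin{equation}\label{eq:greedy}
0\le y-\sum_{n=1}^Mk_ny_n<y_M,
\end{equation}
with integers $0\le k_1\le y/y_1$ and $0\le k_n\le y_{n-1}/y_n$ for $n\ge2$.

The set $\Sc$ is stable under multiplication. Indeed, for $w\in\Sc$, the set of $z\in\Z[i]$ such that $wz\in\Sc$ contains the units and is stable under orthogonal sums. Thus $\Sc$ contains $1\pm i$, then $2^n$, $2^n\pm i$ and $4^n+1$.

Let $|z|$ be large. As in the algorithm of \cite{Volder}, we expand $\arg z\in[0,2\pi)$ with $y_n=\arctan2^{-n}$. This gives $w_1=\prod_{n\le M}(2^n+i)^{k_n}$, with bounded exponents, such that $\arg w_1=\arg z+O(2^{-M})$. Next, we reduce $\log|z/w_1|$ modulo $\log2$ and expand it with $y_n=\log(1+4^{-n})$. This gives $w_2=\prod_{n\le M}(4^n+1)^{k_n'}$, with bounded exponents, and $p\in\Z$, such that
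\[
z=2^pw_1w_2\big(1+O(2^{-M})\big),\qquad|w_1w_2|\le e^{CM^2}.
\]
For $M=\lfloor c\sqrt{\log|z|}\rfloor$ with $c$ small, we have $p\ge0$, so $2^pw_1w_2\in\Sc$. This proves \eqref{eq:dense}.

\subsection{The number of leaves}
We now prove the second bound in \eqref{eq:delta}. The idea is to steer most of the descendants of a mode very close to powers of $2$, where $\delta$ is small. To absorb rounding errors, we set, for $z\in\C$,
\[
G(z)=1+\max_{|j-z|\le5}\delta(j),\qquad g(z)=\frac{G(z)}{|z|^2}\quad(z\ne0).
\]
These functions have the symmetries of the square.

\begin{lemma}\label{lem:moves}
For $z\in\C\setminus\{0\}$ and real $x,y$,
\begin{gather}
g((2\pm i)z)\le g(z),\qquad G(x+iy)\le G(x)+G(y),\label{eq:moves}\\
g(x)\le C\dist(\log x,\Z\log2)+C/x\quad\text{if }x\ge1.\label{eq:near}
\end{gather}
\end{lemma}

\begin{proof}
Let $b\in\{1,2\}$. We first show that
\begin{equation}\label{eq:b}
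G((b+i)z)\le G(bz)+G(z).
\end{equation}
Let $|j-(b+i)z|\le5$. We may assume that $|j|>2$, since otherwise $\delta(j)=0$. The set $J_0$ meets every residue class modulo $b+i$; for $b=2$, note that $\Z[i]/(2+i)=\Z/5\Z$ and $i\equiv-2$. So $j=\ell+(b+i)q$ with $\ell\in J_0$ and $q\in\Z[i]$. Set
\[
k=\ell+bq=\frac{bj+i\ell}{b+i},\qquad m=\ell+iq=\frac{ij+b\ell}{b+i}.
\]
These modes are nonzero, so $(k,\ell,m)$ is admissible. Both $|k-bz|$ and $|m-iz|$ are at most $(5b+1)/\sqrt{b^2+1}<5$, and \eqref{eq:b} follows from \eqref{eq:sub}.

Using \eqref{eq:b} twice with $b=1$, we get $G(2z)\le4G(z)$. The case $b=2$ then gives $G((2+i)z)\le5G(z)$, and the case of $2-i$ follows by conjugation. The second part of \eqref{eq:moves} comes from \eqref{eq:axes}. Finally, \eqref{eq:axes} and Lemma~\ref{lem:rough} give $G(x)\le Cx(1+\min_{p\in\N}|x-2^p|)$ for $x\ge1$, hence \eqref{eq:near}.
\end{proof}

We need the following case of the Baker--Feldman bound for linear forms in logarithms \cite[Theorem~3.1]{Baker}: \emph{if $\omega$ is an algebraic number of modulus one which is not a root of unity, there is $\kappa>0$ such that $\dist(q\arg\omega,2\pi\Z)\ge(2q)^{-\kappa}$ for all integers $q\ge1$.} Such bounds were used in \cite{Tij} to control the gaps between integers composed of fixed primes.

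\begin{proposition}\label{prop:delta}
For every $A>0$, there is $C_A$ such that $g(x)\le C_A(\log x)^{-A}$ for $x\ge2$.
\end{proposition}

Together with \eqref{eq:axes}, this completes the proof of \eqref{eq:delta}.

\begin{proof}
Fix an integer $M\ge1$, on which all the constants may depend, and let $Q\ge2\pi M$ be an integer.

\smallbreak
\emph{Step 1: small rotations.} The number $\omega=(2+i)/(2-i)$ is not a root of unity, since the only ones in $\Q(i)$ are $\pm1,\pm i$. By Dirichlet's theorem and the above bound, there is $1\le q\le Q$ such that
\[
\omega^q=e^{\pm i\phi},\qquad(2Q)^{-\kappa}\le\phi\le2\pi/Q.
\]
In particular, $M\phi\le1$. Let $\Lambda=5^{MQ}$. For $0\le m\le M$, the number $\Lambda e^{-im\phi}$ is a product of factors $2\pm i$. By \eqref{eq:moves}, for $x>0$,
\begin{equation}\label{eq:step}
g(x)\le g\Big(\frac{xe^{im\phi}}\Lambda\Big)\le\cos^2(m\phi)\,g\Big(\frac{x\cos m\phi}\Lambda\Big)+\sin^2(m\phi)\,g\Big(\frac{x\sin m\phi}\Lambda\Big),
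\end{equation}
where the last term is absent if $m=0$.

\smallbreak
\emph{Step 2: products of cosines.} Let $f=-\log\cos$. All the odd Taylor coefficients of $f'=\tan$ are positive. So for $1\le n\le M$, $f^{(2n)}$ lies between two positive constants on $[-1,1]$. By the mean value theorem for finite differences,
\[
y_n:=\sum_{|m|\le n}(-1)^{n-m}\binom{2n}{n+m}f(m\phi)\in[c\phi^{2n},C\phi^{2n}].
\]
We apply \eqref{eq:greedy} with these numbers, and recall that $f$ is even and $f(0)=0$. Every $y\in[0,\log2]$ is thus of the form
\[
y=\sum_{m=1}^Mh_mf(m\phi)+O(\phi^{2M}),\qquad h_m\in\Z,\quad|h_m|\le H,
\]
where the positive integer $H\le C\phi^{-2}$ does not depend on $y$. Adding $H$ to each $h_m$ translates all these sums by the same amount, and makes the coefficients nonnegative. Set $S=2MH$. Completing with zero terms, we find that every real number is congruent modulo $\log2$, up to $O(Q^{-2M})$, to a sum
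\[
f(m_1\phi)+\dots+f(m_S\phi),\qquad m_t\in\{0,\dots,M\}.
\]

\smallbreak
\emph{Step 3: iteration.} Given $x>0$, choose the $m_t$ for the number $\log(\Lambda^{-S}x)$. We have
\[
\chi:=\prod_{t=1}^S\cos^2(m_t\phi)\ge e^{-2SM^2\phi^2}\ge\chi_0,
\]
where $\chi_0\in(0,1)$ depends only on $M$. Apply \eqref{eq:step} with $m=m_1,\dots,m_S$ in turn, each time to the cosine term. This bounds $g(x)$ by a convex combination of values of $g$ at real points which are at least $x/\Gamma$, where
\[
\Gamma=\frac{\Lambda^S}{\sqrt{\chi_0}\,\sin\phi},\qquad\log\Gamma\le CQ^{1+2\kappa}.
\]
The point $x'=\Lambda^{-S}\sqrt\chi\,x$ carries the weight $\chi$, and $\dist(\log x',\Z\log2)\le CQ^{-2M}$. Let $g^*(X)=\sup_{x\ge X}g(x)$. By \eqref{eq:near}, $g^*(1)$ is finite, and for $X\ge\Gamma$,
\[
g^*(X)\le C\big(Q^{-2M}+\Gamma/X\big)+(1-\chi_0)\,g^*(X/\Gamma).
\]
For large $X$, take $Q=\lfloor(\log X)^{1/(2+4\kappa)}\rfloor$, so that $\log\Gamma\le C\sqrt{\log X}$. Keeping $Q$ fixed, iterate the last inequality $\lfloor\log X/(2\log\Gamma)\rfloor$ times. We obtain
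\[
g^*(X)\le C\big(Q^{-2M}+X^{-1/2}+e^{-c\sqrt{\log X}}\big)\le C(\log X)^{-M/(1+2\kappa)}.
\]
As $M$ is arbitrary, the proposition follows.
\end{proof}

\section{Proof of Theorems~\ref{theo:1} and~\ref{theo:2}}\label{sec:proof}

We use Cartan's lemma \cite[Lecture~11]{Levin}: \emph{given $z_1,\dots,z_n\in\C$ and $\eta>0$, we have $\prod|z-z_i|\ge\eta^n$ outside at most $n$ discs, whose radii add up to at most $2e\eta$.}

\subsection{Choice of the amplitude}
Consider the condition
\begin{equation}\label{eq:good}
|P_j(\rho^2)|\ge c_0^{|j|^2}.
\end{equation}
If $j\in\Sc$, then $P_j$ is the constant $\beta_j$. By Proposition~\ref{prop:bal}, \eqref{eq:good} then holds for every $\rho$, with $c_0=e^{-81}$.

\begin{lemma}\label{lem:rho}
There is a set $\Ec$ of Hausdorff dimension zero such that, for every positive $\rho\notin\Ec$, \eqref{eq:good} holds for all $j\ne0$, with some $c_0=c_0(\rho)>0$.
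\end{lemma}

\begin{proof}
Fix an integer $X\ge1$, and let $0<r\le X$. Write $P_j(r)=\beta_j\prod_i(1-r/r_i)$, with at most $\delta(j)$ factors. A factor has modulus at least $1/2$ if $|r_i|\ge2X$, and at least $|r-r_i|/(2X)$ otherwise. Let $\eta_j=\exp(-\log^2(2+|j|))$. By Cartan's lemma, outside a union $F_j$ of at most $|j|^2$ discs of radius at most $2e\eta_j$,
\[
|P_j(r)|\ge\beta_j\Big(\frac{\eta_j}{2X}\Big)^{\delta(j)}\ge c_X^{|j|^2}.
\]
Here we have used Proposition~\ref{prop:bal}, and \eqref{eq:delta} with $A=2$. Since $\sum_j|j|^2\eta_j^s<\infty$ for every $s>0$, the points which belong to infinitely many $F_j$ form a set of Hausdorff dimension zero. We remove this set, and the countably many roots of the $P_j$. For any other $r\le X$, the above bound holds for all but finitely many $j$, and $P_j(r)\ne0$ for all $j$, so \eqref{eq:good} holds for some $c_0$. We conclude by taking the union of the removed sets over $X$, and its image under the locally Lipschitz map $r\mapsto\sqrt r$.
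\end{proof}

\subsection{Choice of the time}
Let $\tau_0=R/16$. For a new mode $j$, write $N=|j|^2-1\ge|j|^2/2$. By Lemma~\ref{lem:deg}, \eqref{eq:hol} and the maximum principle,
\begin{equation}\label{eq:up}
|a_j(z)|\le(C_1|z|)^N,\quad|z|\le R,\qquad C_1=2M_0/R.
\end{equation}
The next lemma is a variant of the classical minimum modulus estimate \cite{Levin}.

\begin{lemma}\label{lem:time}
Given $\rho,c_0>0$, there is $c>0$ such that, if a new mode $j$ satisfies \eqref{eq:good}, then the set $E_j=\{s\in[0,\tau_0]\mid|a_j(s)|<(cs)^{\nu(j)}\}$ satisfies
\[
\meas(E_j\cap[0,\tau])\le16e\tau^2/\tau_0,\quad0<\tau\le\tau_0.
\]
\end{lemma}

\begin{proof}
Let $F(z)=a_j(z)/z^N$. By \eqref{eq:series}, its Taylor coefficient of order $\delta(j)$ has modulus $\rho^N|P_j(\rho^2)|\ge c_1^N$, where $c_1>0$ depends only on $\rho$ and $c_0$. By Cauchy's inequality, there is $z_0$ with $|z_0|=\tau$ and $|F(z_0)|\ge c_1^N\tau^{\delta(j)}$. Define $M\ge0$ by $e^M|F(z_0)|=C_1^N$. Let $z_1,\dots,z_n$ be the zeros of $F$ in $|z-z_0|\le4\tau$, with multiplicity, and write
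\[
F=F(z_0)\,\Pi\,h,\qquad\Pi(z)=\prod_{i=1}^n\frac{z-z_i}{z_0-z_i}.
\]
On the circle $|z-z_0|=8\tau_0$, we have $|\Pi|\ge(\tau_0/\tau)^n$. By \eqref{eq:up}, $|h|\le e^M(\tau/\tau_0)^n\le e^M$ inside this circle. As $h(z_0)=1$, we infer that $(\tau/\tau_0)^n\ge e^{-M}$.

The function $M-\log|h|$ is harmonic and nonnegative in $|z-z_0|<4\tau$. Harnack's inequality gives $|h|\ge e^{-2M}$ for $|z-z_0|\le2\tau$, hence on $[0,\tau]$. Cartan's lemma with $\eta=4\tau^2/\tau_0$ gives $|\Pi(s)|\ge(\tau/\tau_0)^n\ge e^{-M}$ for $s\in[0,\tau]$ outside a set of measure at most $16e\tau^2/\tau_0$. For such $s$,
\[
|F(s)|\ge e^{-3M}|F(z_0)|=C_1^{-3N}|F(z_0)|^4\ge(c_1^4C_1^{-3})^Ns^{4\delta(j)}.
\]
The lemma follows with $c=\min(1,c_1^4C_1^{-3})$.
\end{proof}

\subsection{Conclusion}
The existence of $u$ is part of Proposition~\ref{prop:approx}.

\smallbreak
\emph{Leading terms.} By \eqref{eq:hol}, the terms of order greater than $n$ in \eqref{eq:series} add up to at most $(C\tau)^{n+1}$ in modulus, for $0\le\tau\le\tau_0$. By Lemma~\ref{lem:deg}, the terms of order less than $N$ vanish, and $B_{j,N}$ is constant. By Lemma~\ref{lem:pos}, this constant is $\beta_j$ if $j\in\Sc$, and $0$ otherwise. Propositions~\ref{prop:approx} and~\ref{prop:bal} and \eqref{eq:up} now give assertion (1) of Theorem~\ref{theo:1}, with $c_j=(-i\lambda\rho)^NB_{j,N}$.

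If $\rho$ is transcendental, then $P_j(\rho^2)\ne0$, because $P_j\in\Q[r]$ and $P_j(0)>0$. So the first nonzero term $\tilde c_j\tau^{n_j}$ of $a_j$ satisfies $N\le n_j\le N+\delta(j)$, and for fixed $j$,
\[
|u_j(t)|=|\tilde c_j|(\eps t)^{n_j}\big(1+O(\eps t)\big)+O(\eps).
\]
Since $\gamma<1$, the last claim of Theorem~\ref{theo:2} follows, with $K_j=|\tilde c_j|^{-1/n_j}$.

\smallbreak
\emph{Uniform bounds.} Let $j$ be a new mode, and assume that $j\in\Sc$ or $\rho\notin\Ec$. Then \eqref{eq:good} holds with $c_0$ independent of $j$. Proposition~\ref{prop:approx}, Lemma~\ref{lem:time} and \eqref{eq:up} yield \eqref{eq:two2}. Note that the upper bound there is valid for every $\rho$, every new mode and every $t\le\tau_0/\eps$.

Let $\eps$ be so small that $C\eps\le\eps^\gamma/2$, and let $K=\max(3C,1/\tau_0,4/c)$. If $\eps t\le\eps^{\gamma/N}/K$, then $|u_j(t)|\le\eps^\gamma/3+C\eps<\eps^\gamma$. This is the lower bound in \eqref{eq:ign2}. For the upper bound, assume that $|j|^2\le\alpha\gamma\log(1/\eps)$. Since $1\le\nu(j)\le3|j|^2/2$,
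\[
s_j:=\frac2c\,\eps^{\gamma/\nu(j)}\le\frac2c\,e^{-2/(3\alpha)}.
\]
If $\alpha$ is small, then $2s_j\le\tau_0$, and $E_j$ occupies a proportion at most $64es_j/\tau_0<1$ of the layer $[s_j,2s_j]$. When $\eps t$ lies in the rest of this layer, $|u_j(t)|\ge2\eps^\gamma-C\eps\ge\eps^\gamma$. Hence $\eps T_j\le2s_j$, and \eqref{eq:ign2} is proved.

This completes the proof of Theorem~\ref{theo:2}. As $\nu(j)=N$ on $\Sc$, it also gives assertions (2) and (3) of Theorem~\ref{theo:1}.

\smallbreak
\emph{Optimality.} By Lemma~\ref{lem:gauss} and Proposition~\ref{prop:approx}, we have $|u_j(t)|\le C_T(e^{-\sigma|j|^2}+\eps)$ for $t\le T/\eps$. Assertion (4) follows, with $\alpha_T=2/\sigma$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:front}]
By definition, $\tau^{L^2}=\eps^\gamma$. Let $\eps$ be small. If $|j|>(1+\eta)L$, then $N\ge(1+\eta)L^2$, and for $t\le\tau/\eps$,
\[
|u_j(t)|\le(C\tau)^{(1+\eta)L^2}+C\eps=\eps^{\gamma(1+\eta)+o(1)}+C\eps<\eps^\gamma.
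\]
Now let $1<|j|\le(1-\eta)L$, with $j\in\Sc$ or $\rho\notin\Ec$. By \eqref{eq:delta}, $\nu(j)\le(1-\eta)L^2$. There is $t$ such that $\eps t\in[\tau/2,\tau]\setminus E_j$, and then
\[
|u_j(t)|\ge(c\tau/2)^{(1-\eta)L^2}-C\eps=\eps^{\gamma(1-\eta)+o(1)}-C\eps\ge\eps^\gamma.
\]
Finally, $T_j=0$ for $j\in J_0$. The convergence of $\mathcal A/L$ follows from these inclusions and \eqref{eq:dense}.
\end{proof}

\begin{remark}
Let $J\subset\Z^2$ be any finite set containing $J_0$. For data supported in $J$, the Taylor coefficient of order $\mu(j)-1$ of $a_j$, $j\ne0$, is a polynomial in the initial amplitudes and their conjugates. By Lemma~\ref{lem:pos}, it is not the zero polynomial. Hence, for almost every such datum, no component of the solution of \eqref{eq:a} vanishes identically.
\end{remark}

\appendix
\section{Proof of Proposition~\ref{prop:approx}}\label{app}

In the variables $v_j=e^{it|j|^2}u_j$, equation \eqref{eq:nls} becomes $\dot v=\eps\mathcal F(t,v)$, where
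\[
\mathcal F_j(t,v)=-i\lambda\sum_{k-\ell+m=j}e^{it\Omega}v_k\overline v_\ell v_m,\qquad\Omega=|j|^2-|k|^2+|\ell|^2-|m|^2\in\Z.
\]
Let $b(t)=a(\eps t)$ and $M=\max_{[0,T]}\|a\|_{\ell^1}$. Then
\[
b(t)=v(0)+\eps\int_0^t\mathcal F(s,b(s))\,ds+\mathcal R(t),
\]
with
\[
\mathcal R_j(t)=i\lambda\eps\sum_{\substack{k-\ell+m=j\\ \Omega\ne0}}\int_0^te^{is\Omega}b_k\overline b_\ell b_m\,ds.
\]
Since $|\Omega|\ge1$ in this sum and $\|\dot b\|_{\ell^1}\le\eps M^3$, an integration by parts gives $\|\mathcal R(t)\|_{\ell^1}\le\eps(2M^3+3M^5T)$ for $t\le T/\eps$. On the ball of radius $M+1$ of $\ell^1$, the map $\mathcal F(t,\cdot)$ is Lipschitz with constant $3(M+1)^2$. As long as $\|v-b\|_{\ell^1}\le1$ and $t\le T/\eps$, Gronwall's lemma therefore yields
\[
\|v(t)-b(t)\|_{\ell^1}\le\eps(2M^3+3M^5T)e^{3(M+1)^2T}.
\]
For small $\eps$, the right-hand side is less than $1$. So $v$ exists, and the estimate holds, on the whole of $[0,T/\eps]$. \qed

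\end{document}
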